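# Associative Recall at Linear Load in Grown and Spatial Neuronal Networks: Uniform Placement Is Not Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recall error of asymmetric Hebbian networks is determined rigorously when the number $P$ of patterns is a small fixed fraction $\alpha$ of the number $m$ of connections per neuron. The first family considered consists of arbitrary acyclic networks grown from a complete core, and includes the directed Barabási–Albert model. The second consists of geometrical networks in any dimension, with no spectral gap assumed. The cue may have any noise level below one half. After a bounded number of updates, and at all later times, the number of errors is a sum of explicit Gaussian tails. The relative accuracy is $e^{-c/\alpha}$ without self-connections, and a bounded factor with them. This formula decides, at small load, whether recall improves with the uniformity of the cell distribution, as Costa and Stauffer inferred from simulations. It does for slowly varying densities. However, weak modulations of a suitable wavelength always outperform the uniform placement, and the optimum is a single densely packed segment.

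## 1 Introduction

The Hopfield model [1] was formulated for fully connected neurons, whereas cortical connections are sparse, directed and mostly local. Following a study of symmetric scale-free networks [2], Costa and Stauffer [3] simulated two architectures with such features. On a directed Barabási–Albert network [4] they found good recall for $P\ll m\ll N$, but poor agreement with a scaling law in $m/P$. For cells on a line with Gaussian connection probabilities, they concluded that recall improves as the cells are spread more uniformly. Spatial and scale-free memories have since been studied by simulation and by the methods of statistical physics [5].

Rigorous results concern other situations. On the complete graph, Newman [6] established energy barriers at linear load, and Loukianova [7] showed that a positive fraction of errors is then unavoidable. Komlós and Paturi [8] proved that the dynamics reduces this fraction to about $e^{-1/4\alpha}$ or less. The same authors [9], and later Löwe and Vermet [10], treated undirected graphs under eigenvalue conditions. In [10], error-free recall is obtained for $P$ of order at most $m/\log N$, provided the largest eigenvalue exceeds the others by a factor of order $\log N$. Long spatial networks have no spectral gap, so these theorems do not apply to them. The work on the Kac–Hopfield model in [11] concerns equilibrium at vanishing load. The solution of Derrida, Gardner and Zippelius [12] requires a random graph so dilute that the relevant neighbourhoods are trees.

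The present work treats both architectures of [3] at linear load and for unlimited times. It gives matching upper and lower bounds on the error, which are accurate enough to compare one placement of the cells with another. The Gaussian tail that appears is the classical one-step signal-to-noise estimate [1]. What is proved here is that it remains correct under arbitrarily long feedback through a directed network. The idea of bounding the noise uniformly over all small error sets is due to [6, 8, 9]. We apply it locally in space, and replace it by a martingale argument for grown networks.

Section 2 defines the models. Section 3 states and proves the results, and Section 4 discusses their meaning and limits.

## 2 Spatial Organization and Dynamics of the Networks

There are $N$ neurons. We write $a_{ij}=1$ if neuron $i$ receives input from $j\ne i$, and $a_{ij}=0$ otherwise. The set of inputs of $i$ is $\partial i$, and $d_i=|\partial i|$. A constant $\Lambda\ge2$ is fixed throughout.

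First, in a **grown network**, neurons $1,\dots,m+1$ form a completely connected core. Each later neuron has an arbitrary set of earlier neurons as inputs, with $m/\Lambda\le d_i\le m$.

In the directed Barabási–Albert model, each new neuron makes $m$ independent draws among the earlier ones. Neuron $j$ is drawn with probability proportional to a weight which starts at $m$ and increases by one for each time $j$ was drawn by a previous neuron. Here and below, repeated draws produce a single link, in agreement with the binary connection matrices of [3].

Second, in a **geometrical network**, the neurons occupy distinct sites $y_i\in\mathbb Z^\nu$. Once all are placed, each neuron $i$ makes $m$ independent draws from a distribution $(p_{ij})_{j\ne i}$, independently of the other neurons. We assume only that, for an integer range $\sigma$,

$$
p_{ij}\le \frac{\Lambda}{\sigma^\nu}\exp\Big(-\frac{|y_i-y_j|^2}{\Lambda\sigma^2}\Big),\qquad m\le\Lambda\sigma^\nu. \tag{1}
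$$

We divide $\mathbb Z^\nu$ into cubes of side $\sigma$, and identify each cube with the set of its neurons.

In both families, $P$ independent uniform patterns $\xi^\mu\in\{\pm1\}^N$ are stored. The neurons are updated in parallel by

$$
S_i(t+1)=\operatorname{sign}\Big(\sum_j a_{ij}\sum_{\mu=1}^P\xi_i^\mu\xi_j^\mu\,S_j(t)+sP\,S_i(t)\Big),
$$

with $\operatorname{sign}0=1$. The choice $s=1$ gives the self-connections of [3], and $s=0$ omits them. The cue $S(0)$ is $\xi^1$ with each bit flipped independently with probability $(1-q)/2$, where $0<q\le1$. The graph, the patterns and the flips are independent. The error set is $E_t=\{i:S_i(t)\ne\xi_i^1\}$, so the overlap is $\Psi=N-2|E_t|$.

We let $N\to\infty$ with

$$
P/m\to\alpha,\qquad m/(\log N)^{\nu+1}\to\infty,
$$

taking $\nu=1$ for grown networks. "With high probability" (w.h.p.) means that the failure probability is smaller than every fixed power of $1/N$. Such statements therefore hold for all stored patterns at once.

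## 3 Results

Let $Q(z)$ be the probability that a standard normal variable exceeds $z$, and put

$$
\mathcal E^{\pm}=\sum_{i=1}^N Q\Big(\frac{d_i\mp sP}{\sqrt{Pd_i}}\Big).
$$

Let $E_*$ be the set of neurons that flip when the network is started exactly at $\xi^1$.

**Theorem 1.** *There are positive constants $\alpha_0,c,t_0,\theta_0$, depending only on $\nu,\Lambda,q$, with the following property. Fix $0<\alpha<\alpha_0$ and set $\eta=e^{-c/\alpha}$. On any grown or geometrical network, w.h.p.,*

$$
(1-\eta)\,\mathcal E^-\le|E_t|\le(1+\eta)\,\mathcal E^+\qquad\text{for all }t\ge t_0. \tag{2}
$$

*For $s=1$ one has $\mathcal E^+\le e^3\mathcal E^-$. For $s=0$ the two sums coincide, and also $|E_t\,\triangle\,E_*|\le\eta\,\mathcal E^+$.*

*On a geometrical network, the same conclusions hold for $t\ge t_0/\alpha$ simultaneously for all cues with at most $\theta_0\sigma^\nu$ errors in each cube. Such cues may be chosen with knowledge of the graph and the patterns.*

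**Corollary.** *In the directed Barabási–Albert model with $N/m\to\infty$ and $\alpha<\alpha_0$, w.h.p., for all $t\ge t_0$,*

$$
(1-\eta)\,Q\Big(\frac{1+s\alpha}{\sqrt\alpha}\Big)\le\frac{|E_t|}{N}\le(1+\eta)\,Q\Big(\frac{1-s\alpha}{\sqrt\alpha}\Big).
$$

For the question of placement we specialize to the geometrical model of [3]. The cells lie in $\{1,\dots,L\}$, and $p_{ij}\propto g((y_i-y_j)/\sigma)$, where $g$ is the standard normal density. We assume

$$
N/L\to R\in(0,1),\qquad m/\sigma\to\lambda\in(0,\infty),\qquad L/\sigma\to\infty .
$$

A placement is *admissible* if, for some fixed $c_0>0$, every cell has at least $c_0\sigma$ others within distance $\sigma$. Then (1) holds.

A *profile* is a continuous periodic function $\rho:\mathbb R\to(0,1]$ with mean $R$. A placement *follows* $\rho$ if every interval $[\sigma x,\sigma x']\subset[0,L]$ with $x'-x\le1$ contains $\sigma\int_x^{x'}\rho+o(\sigma)$ cells, uniformly. Such a placement is admissible. The uniform placement follows $\rho\equiv R$. Define

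$$
\Delta(r)=\frac r\lambda\int\big(1-e^{-\lambda g(y)/r}\big)\,dy,
$$

which is strictly increasing in $r$.

We say that one placement *outperforms* another if, w.h.p. and for all $t\ge t_0$, the ratio of their numbers of errors is bounded by a quantity that tends to $0$ as $\alpha\to0$.

**Theorem 2.** *Fix any $\lambda>0$, $R\in(0,1)$, $q\in(0,1]$ and $s\in\{0,1\}$.*

*(a) Let $\rho$ be a nonconstant profile. For all large $w$, the uniform placement outperforms the slowly varying profile $\rho(x/w)$, by a factor exponential in $1/\alpha$.*

*(b) There is a frequency $\omega>0$ such that, for all sufficiently small $b>0$, the profile $R(1+b\cos\omega x)$ outperforms the uniform placement.*

*(c) The packed segment, in which the cells occupy $N$ consecutive sites, outperforms the uniform placement by a factor exponential in $1/\alpha$. No admissible placement improves on it by more than a factor $1+O(\eta)$ for $s=0$, or $e^3+O(\eta)$ for $s=1$.*

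### 3.1 Preliminaries

In the proof of Theorem 1, the constants $C,c$ depend only on $\nu,\Lambda,q$, and $\alpha$ is sufficiently small. Terms $o(\cdot)$ may depend on $\alpha$, but are uniform in times, neurons and sets.

Choose $\ell$ with $\ell/\log N\to\infty$ and $m/\ell^{\nu+1}\to\infty$. Each exceptional event below has probability at most $N^Ce^{-c\ell}$, so polynomially many may be excluded together.

Besides the scalar inequalities of Hoeffding, Bernstein and Azuma, we use four standard facts. Here $x$ is a vector of independent uniform signs and $u>0$.

* **Berry–Esseen.** The distribution function of $\langle x,v\rangle/\|v\|$ is within $C\|v\|_\infty/\|v\|$ of the normal one.
* **Hanson–Wright** [13]. If $M$ has zero diagonal, then $|x^TMx|\le C(\|M\|_F\sqrt u+\|M\|u)$ with probability at least $1-2e^{-u}$.
* **Matrix Bernstein** [14]. Let $X_r$ be independent centred matrices with at most $K$ rows and columns and $\|X_r\|\le2$. Suppose $\sum\mathbb EX_rX_r^T$ and $\sum\mathbb EX_r^TX_r$ have norms at most $v$. Then $\|\sum X_r\|\le C(\sqrt{vu}+u)$ with probability at least $1-2Ke^{-u}$.
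* **Random sign matrices** [15]. A matrix of independent uniform signs with at most $m$ rows and columns has norm at most $C\sqrt m$ with probability at least $1-2e^{-m}$.

In a geometrical network, $p_{ij}\le\Lambda^2/m$. As long as neuron $i$ has found fewer than $m/(2\Lambda^2)$ distinct inputs, each draw is new with probability at least $1/2$. Hence $d_i\ge m/(2\Lambda^2)$ w.h.p. In both families we may therefore assume $cm\le d_i\le m$.

Set $\tau_i(t)=\xi_i^1S_i(t)$ and $x_i=(\xi_i^1\xi_i^\mu)_{\mu=2}^P$. The $x_i$ are independent uniform sign vectors, independent of $\xi^1$ and of the random cue $\tau(0)$. Put

$$
W_{ij}=a_{ij}\big(1+\langle x_i,x_j\rangle\big),\qquad H_i=\sum_jW_{ij}.
$$

The field on neuron $i$, multiplied by $\xi_i^1$, equals

$$
H_i-2\sum_{j\in E_t}W_{ij}+sP\tau_i(t).
$$

For $\delta>0$ define

$$
F(E)=\Big\{i:\Big|\sum_{j\in E}W_{ij}\Big|>\delta m\Big\},
$$
$$
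U^+=\{i:H_i\le sP+2\delta m\},\qquad U^-=\{i:H_i<-sP-2\delta m\}.
$$

Then, deterministically,

$$
U^-\setminus F(E_t)\subset E_{t+1}\subset U^+\cup F(E_t). \tag{3}
$$

The sets $U^\pm$ do not depend on time. We first count them, and then show that $F(E_t)$ is much smaller.

### 3.2 The static noise

**Lemma 1.** *Fix a directed graph with $cm\le d_i\le m$, signs $\tau_j$, real thresholds $b_i$ and a set $A$ of neurons, all independent of the $x_j$. Let $Z_i=\sum_ja_{ij}\tau_j\langle x_i,x_j\rangle$. Then w.h.p.*

$$
|\{i\in A:Z_i\le-b_i\}|=\sum_{i\in A}Q\big(b_i/\sqrt{Pd_i}\big)+o(|A|+m).
$$

*The same holds with strict inequality.*

*Proof.* Choose $k$ with $k/\ell\to\infty$ and $k\ell/m\to0$. Split $A$ into groups of size $k$, discarding fewer than $k=o(m)$ neurons.

For a group $G$ and $i\in G$, put $v_i=\sum_{j\notin G}a_{ij}\tau_jx_j$. Given $x_i$, the difference $Z_i-\langle x_i,v_i\rangle$ is a sum of at most $Pk$ independent signs. W.h.p. its absolute value is at most $\sqrt{Pk\ell}=o(m)$.

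The $P-1$ coordinates of $v_i$ are independent sums of $d_i-O(k)$ signs. Hence, w.h.p., $\|v_i\|_\infty\le\sqrt{m\ell}$ and $\|v_i\|^2=(1+o(1))Pd_i$. The latter is of order $m^2$.

Condition on $(x_j)_{j\notin G}$ satisfying these bounds. The variables $\langle x_i,v_i\rangle$, $i\in G$, are now independent. By Berry–Esseen, their distribution functions are uniformly within $o(1)$ of those of centred normals with variances $Pd_i$.

Apply Hoeffding's inequality at the thresholds $-b_i\pm2\sqrt{Pk\ell}$. This gives the count in $G$ up to an error $o(k)+\sqrt{k\ell}=o(k)$. Summing over the groups proves the lemma. ∎

Let $U=\{i:H_i\le d_i/2\}$. For small $\delta$ and $\alpha$ we have $U^+\subset U$.

The random cue satisfies $\sum_ja_{ij}\tau_j(0)\ge qd_i/2$ for all $i$, w.h.p. Since $P\le qd_i/4$, an error at time 1 requires $Z_i\le-qd_i/4$, where $Z_i$ is formed with $\tau=\tau(0)$.

Apply Lemma 1 to this event and to $U$. We obtain a constant $c_1>0$ such that, with $\theta=e^{-c_1/\alpha}$, for every fixed set $A$, w.h.p.,

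$$
|U\cap A|,\ |E_1\cap A|\le\tfrac18\theta|A|+o(|A|+m). \tag{4}
$$

### 3.3 Feedback in geometrical networks

Let $K=\sigma^\nu$. For cubes $B,B'$ put

$$
\gamma_{BB'}=\Lambda\exp\big(-\operatorname{dist}(B,B')^2/\Lambda\sigma^2\big).
$$

This array is symmetric, $\sum_{B'}\gamma_{BB'}^{1/4}\le C$, and $p_{ij}\le\gamma_{BB'}/K$ for $i\in B$, $j\in B'$.

Every occupied cube $B$ satisfies $1\le\sum_{B'}\gamma_{BB'}|B'|/K$. Summing over $B$ shows that at most $CN/K$ cubes are occupied. In particular $m\le\Lambda K\le CN$.

**Lemma 2.** *There are numbers $\zeta_{BB'}\ge0$ with $\max_B\sum_{B'}\zeta_{BB'}=o(1)$ such that the following holds w.h.p. For all cubes $B,B'$ and all $F\subset B$, $E\subset B'$,*

$$
\Big|\sum_{i\in F,\,j\in E}W_{ij}\Big|\le CmK\big(\gamma_{BB'}^{1/2}\beta^{5/4}+\zeta_{BB'}\big),\qquad \beta=\frac{\max(|F|,|E|)}K .
$$

*Proof.* By (1), w.h.p. no link joins cubes at distance greater than $\sigma\sqrt\ell$. For those pairs take $\zeta_{BB'}=0$. For any other pair write $\gamma=\gamma_{BB'}$ and $z=\sqrt{\gamma\ell/m}+\ell/m$.

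Let $n_{ij}$ be the number of times $i$ draws $j$. On $B\times B'$, the matrix $n$ is a sum of independent matrices, one per draw, each having at most one nonzero entry, equal to 1. Both variance parameters are at most $m\gamma$. Matrix Bernstein therefore gives $\|(n-mp)_{B\times B'}\|\le Cmz$ w.h.p.

Let $M$ be the matrix $a$ with all entries outside $F\times E$ set to zero. Since $0\le a\le n$ entrywise,

$$
\|M\|\le Cm(\gamma\beta+z),\qquad \|M\|_F^2=\sum_{i,j}M_{ij}\le\beta K\|M\|. \tag{5}
$$

Condition on the graph. The sum $\sum M_{ij}\langle x_i,x_j\rangle$ is a quadratic form in independent signs. Its matrix consists of $P-1$ diagonal copies of $M$, and has zero diagonal.

For a given $\beta$ there are at most $(e/\beta)^{2\beta K}$ pairs $(F,E)$. We apply Hanson–Wright with

$$
u=2\beta K\log(e/\beta)+\ell\le CK(\beta^{1/2}+z)
$$

and take a union bound over sets, sizes and cubes. W.h.p., in all cases,

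$$
\Big|\sum_{F\times E}W_{ij}\Big|\le\beta K\|M\|+C\sqrt{P\beta K\|M\|u}+C\|M\|u .
$$

By (5) and $P\le m$, this is at most $CmK(\gamma^{1/2}\beta^{5/4}+z^{1/2})$. Take $\zeta_{BB'}=z^{1/2}$. There are $O(\ell^{\nu/2})$ relevant cubes $B'$, so

$$
\sum_{B'}\zeta_{BB'}\le C(\ell/m)^{1/4}+C(\ell^{\nu+1}/m)^{1/2}=o(1).\qquad ∎
$$

Call a set *$\vartheta$-sparse* if it has at most $\vartheta K$ neurons in each cube.

**Lemma 3.** *There is $\theta_0>0$ with the following property. Fix $0<\vartheta\le\theta_0$ and take $\delta=\vartheta^{1/8}$. On the event of Lemma 2, for large $N$ and every $\vartheta$-sparse $E$, the set $F(E)$ is $\vartheta/2$-sparse and*

$$
|F(E)|\le C\delta|E|+o(N).
$$

*Proof.* Let $F\subset B$ be any set on which $\sum_{j\in E}W_{ij}>\delta m$. Put $f=|F|/K$ and $e_{B'}=|E\cap B'|/K$. Summing Lemma 2 over $B'$, and using $e_{B'}^{1/4}\le\delta^2$, gives

$$
\delta f\le C_1f^{5/4}+C_1\delta^2\sum_{B'}\gamma_{BB'}^{1/2}e_{B'}+o(1).
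$$

If $f\le f_0:=(\delta/2C_1)^4$, the first term on the right can be absorbed, so

$$
f\le2C_1\delta\sum_{B'}\gamma_{BB'}^{1/2}e_{B'}+o(1). \tag{6}
$$

The right side of (6) is at most $C\delta^9+o(1)$, which is less than $f_0/2$ when $\theta_0$ is small. Thus no such set $F$ has size $\lfloor f_0K\rfloor$. Passing to subsets, none is larger either. Hence (6) holds for every such $F$.

The same argument applies to sums below $-\delta m$. Therefore $|F(E)\cap B|\le C\delta\vartheta K+o(K)\le\vartheta K/2$. Summing (6) over the at most $CN/K$ occupied cubes gives the second assertion. ∎

Decrease $\theta_0$ so that $U^+\subset U$ for all these values of $\delta$. By (3), (4) and Lemma 3, if $E_t$ is $\vartheta$-sparse with $\theta\le\vartheta\le\theta_0$, then $E_{t+1}$ is $3\vartheta/4$-sparse.

For the random cue, $E_1$ is $\theta$-sparse by (4), and so are all later error sets. Any $\theta_0$-sparse initial error set becomes $\theta$-sparse within $O(1/\alpha)$ steps and remains so. In that case we shift the time origin accordingly.

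From now on, $\delta=\theta^{1/8}=e^{-c_1/8\alpha}$. We have shown that, w.h.p.,

$$
|F(E_t)|\le C\delta|E_t|+\delta e^{-1/\alpha}N\qquad\text{for all }t\ge1. \tag{7}
$$

### 3.4 Feedback in grown networks

We now prove (7) for grown networks.

The core evolves autonomously and satisfies (5) as a single cube, with $K=m+1$ and $\gamma=1$. Section 3.3 therefore applies to it. For all $t\ge1$ the core contains at most $2\theta m$ errors, and at most $C\delta|E_t|+o(m)$ elements of $F(E_t)$.

Condition on the graph, on $\xi^1$ and on the cue. For $i$ outside the core, the vector

$$
v_i(t)=\sum_{j\in E_t\cap\partial i}x_j
$$

is a function of $x_1,\dots,x_{i-1}$ only.

W.h.p., for every $i$, the matrix with rows $(x_j)_{j\in\partial i}$ has norm at most $C\sqrt m$. Consequently

$$
|E_t\cap\partial i|\le3\theta m\quad\Longrightarrow\quad\|v_i(t)\|\le C_2\sqrt\theta\,m. \tag{8}
$$

Let $I_i(t)$ be the indicator of the event that $\|v_i(t)\|\le C_2\sqrt\theta\,m$ and $|\langle x_i,v_i(t)\rangle|>\delta m/2$. By Hoeffding's inequality,

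$$
\mathbb E[I_i(t)\mid x_1,\dots,x_{i-1}]\le\pi_\alpha:=2\exp\big(-\theta^{-3/4}/8C_2^2\big).
$$

This bound is doubly exponentially small in $1/\alpha$. In particular $\pi_\alpha\le\min(\theta/4,\ \delta e^{-1/\alpha}/2)$.

Let $A$ range over the sets $\partial k\setminus\text{core}$ and the set of all neurons outside the core. Azuma's inequality gives, w.h.p., for all these $A$ and all $t\le N^4$,

$$
\sum_{i\in A}I_i(t)\le\pi_\alpha|A|+\sqrt{\ell|A|}. \tag{9}
$$

We claim that, for $1\le t\le N^4$, each set $\partial k\setminus\text{core}$ contains at most $\theta m$ errors. At $t=1$ this follows from (4).

Suppose the claim holds at time $t$. Then the hypothesis of (8) holds for every $i$. Since $3\theta\le\delta/2$, a neuron outside the core can belong to $F(E_t)$ only if $I_i(t)=1$. By (3), (4) and (9), the number of errors in $\partial k\setminus\text{core}$ at time $t+1$ is at most $(\theta/8+\pi_\alpha+o(1))m\le\theta m$. This proves the claim.

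Applying (9) to all neurons outside the core now yields (7) for $t\le N^4$.

To remove the time restriction, we show that the trajectory is periodic by then. For the core we use the Lyapunov function of [16]. If $J$ is the symmetric integer coupling matrix of the core, including its diagonal, put

$$
\mathcal L_t=S(t+1)^TJS(t)+\tfrac12\sum_i\big(S_i(t+1)+S_i(t)\big).
$$

Then $|\mathcal L_t|\le2N^3$, and

$$
\mathcal L_{t+1}-\mathcal L_t=\sum_i\big(S_i(t+2)-S_i(t)\big)\big((JS(t+1))_i+\tfrac12\big).
$$

This is at least 1 unless $S(t+2)=S(t)$. So the core is 2-periodic after at most $4N^3+1$ steps.

Once the inputs of a later neuron are 2-periodic, its two-step update is a fixed nondecreasing map of $\{\pm1\}$ to itself. Such a map is idempotent, so the neuron is 2-periodic two steps later. The whole network is thus 2-periodic well before time $N^4$, and (7) holds for all $t\ge1$.

### 3.5 Proof of Theorem 1 and the Corollary

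For $z\ge0$ one has $0\le-(\log Q)'(z)\le z+1$. The two arguments of $Q$ in $\mathcal E^\pm$ differ by $2s\sqrt{P/d_i}$. For small $\alpha$ this gives $\mathcal E^+\le e^3\mathcal E^-$.

These arguments are at most $\alpha^{-1/2}+C\alpha^{1/2}$, so $\mathcal E^-\ge e^{-1/\alpha}N$. Shifting them by $2\delta m/\sqrt{Pd_i}\le C\delta/\sqrt\alpha$ changes each term by a factor $1+O(\delta/\alpha)$. Lemma 1 therefore gives

$$
|U^\pm|=\big(1+O(\delta/\alpha)\big)\mathcal E^\pm. \tag{10}
$$

Combining (3), (7) and (10),

$$
|E_{t+1}|\le(1+C\delta/\alpha)\mathcal E^++C\delta|E_t|.
$$

Iterating from $|E_1|\le N$, with a larger $C$,

$$
|E_t|\le(1+C\delta/\alpha)\mathcal E^++(C\delta)^{t-1}N.
$$

Since $\delta=e^{-c_1/8\alpha}$, there is a $t_0$ independent of $\alpha$ such that the last term is at most $\delta\mathcal E^-$ for $t\ge t_0-1$. This proves the upper bound in (2).

Inserting that bound in (7) gives $|F(E_t)|\le C\delta\mathcal E^-$ for $t\ge t_0-1$. The lower bound in (2) then follows from (3) and (10).

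For $s=0$ we have $U^-\subset E_*\subset U^+$. Hence $E_t\triangle E_*\subset(U^+\setminus U^-)\cup F(E_{t-1})$, a set of size $O(\delta/\alpha)\mathcal E^+$. Choosing $c<c_1/8$, and enlarging $t_0$ to cover the time shift of Section 3.3, completes the proof. ∎

For the Corollary, let $k_j(n)$ be the weight of neuron $j$ when $n\ge m+1$ neurons are present. The total weight is $mz_n$, where $z_n=2n-m-1$. The next increment of $k_j$ is binomial with mean $k_j(n)/z_n$.

Put $b_n=\frac14((m+1)/z_n)^{3/4}$. For large $m$,

$$
b_{n+1}+\frac{e^{b_{n+1}}-1}{z_n}\le b_{n+1}\Big(1+\frac5{4z_n}\Big)\le b_n .
$$

Thus $\exp(b_nk_j(n))$ is a supermartingale with initial value at most $e^{m/4}$. W.h.p., $b_nk_j(n)\le m/2$ for all $j$ and $n$. Every selection probability for neuron $n+1$ is then at most

$$
\frac2m\Big(\frac{m+1}{n}\Big)^{1/4}.
$$

As in Section 3.1, this gives $d_i\ge m/8$ for all $i$, so Theorem 1 applies conditionally on the graph. Moreover, each draw of neuron $n+1$ is a repeat with probability at most $2((m+1)/n)^{1/4}$. When $N/m\to\infty$, it follows that $d_i=(1-o(1))m$ for all but $o(N)$ neurons. The Corollary follows after slightly decreasing $c$. ∎

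### 3.6 Proof of Theorem 2

We have $\mathbb Ed_i=\sum_j(1-(1-p_{ij})^m)$. Changing one draw changes $d_i$ by at most one, so $d_i=\mathbb Ed_i+o(m)$ for all $i$, w.h.p.

Suppose the measures $\sigma^{-1}\sum_j\delta_{(y_j-y_i)/\sigma}$ converge vaguely along a subsequence. The limit has a density $0\le\rho\le1$, because the sites are distinct. The Gaussian tails allow passage to the limit in the sum, and $d_i/m$ tends to

$$
D[\rho]=\frac1\lambda\int\rho(y)\big(1-e^{-\lambda g(y)/Z}\big)\,dy,\qquad Z=\int\rho g. \tag{11}
$$

Admissibility ensures $Z>0$.

For a profile, write $D_\rho(x)=D[\rho(x+\cdot)]$. The ends of the line affect only $o(N)$ cells, so

$$
\frac{\mathcal E^\pm}N\longrightarrow\frac1R\Big\langle\rho(x)\,Q\Big(\frac{D_\rho(x)\mp s\alpha}{\sqrt{\alpha D_\rho(x)}}\Big)\Big\rangle, \tag{12}
$$

where the brackets denote the average over a period. For the uniform placement, $D_\rho\equiv\Delta(R)$. The tails in (12) decrease with $D_\rho$ when $\alpha$ is small.

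**Part (a).** By (2) and (12), the error fraction of a profile is

$$
\exp\Big(-\frac{\min_xD_\rho(x)+o_\alpha(1)}{2\alpha}\Big),
$$

where $o_\alpha(1)\to0$ as $\alpha\to0$. For the stretched profile $\rho(\cdot/w)$, the value of (11) at the point $wx$ tends to $\Delta(\rho(x))$ uniformly as $w\to\infty$. Its minimum therefore tends to $\Delta(\min\rho)<\Delta(R)$. This proves (a).

**Part (b).** Put $u(y)=\lambda g(y)/R$, $\kappa=e^{-\omega^2/2}$ and $z=b\cos\omega x$. For $\rho=R(1+b\cos\omega x)$, formula (11) becomes

$$
\frac\lambda RD_\rho(x)=\int(1+z\cos\omega y)\big(1-e^{-u/(1+\kappa z)}\big)dy=\frac\lambda R\Delta(R)+A_1z+A_2z^2+O(z^3). \tag{13}
$$

We shall find $\omega$ for which $A_1=0$ and $A_2>0$. Define

$$
V(\omega)=\int(\kappa-\cos\omega y)\,ue^{-u}dy,\qquad T=\int u^2e^{-u}dy .
$$

Expanding (13) gives

$$
A_1=\int\cos(\omega y)(1-e^{-u})\,dy-\kappa\int ue^{-u}dy,\qquad A_2=\kappa\big(V-\kappa T/2\big).
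$$

Since $u'=-yu$, integration by parts yields

$$
V'=\omega A_1,\qquad V'+\omega V=\int y\sin(\omega y)\,u^2e^{-u}dy. \tag{14}
$$

Let $Y$ have density $u^2e^{-u}/T$, and put $v=\mathbb EY^2$. The logarithmic derivative of this density is $-y(2-u)$. Further integrations by parts give

$$
\mathbb E[Y^2(2-u(Y))]=1,\qquad \mathbb E[Y^4(2-u(Y))]=3v .
$$

The first identity shows that $v>1/2$. Both $Y^2$ and $2-u(Y)$ increase with $|Y|$, so they are positively correlated under the law weighted by $Y^2/v$. By the two identities, this says $3\ge\mathbb EY^4/v^2$.

Now use the variable $r=\omega^2/2$ and the function $I(r)=V/(\kappa T)$. Then $I(0)=0$ and

$$
A_1=\kappa T\,(I'-I),\qquad A_2=\kappa^2T\,(I-\tfrac12).
$$

From (14), $\mathbb EY^4\le3v^2$ and $t\sin t\ge t^2-t^4/6$, we obtain

$$
I'(r)=e^r\,\frac{\mathbb E[Y\sin\omega Y]}{\omega}\ge\psi(r):=v(1-vr)e^r .
$$

Let $r_0=\log(1+1/v)$, so that $r_0<1/v$. Direct integration gives

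$$
\int_0^{r_0}\psi=\psi(r_0)=(1+v)(1-vr_0).
$$

This exceeds $1/2$, because

$$
r_0<\sinh r_0=\frac{1+2v}{2v(1+v)}.
$$

Also $\psi(0)=v>1/2$, and $\psi$ is log-concave on $[0,r_0]$. Hence $\psi>1/2$ throughout that interval.

The function $V$ vanishes at $0$, increases initially, and tends to $0$ at infinity. It therefore has a first positive critical point, corresponding to some $r_*$. We have $I'>I>0$ on $(0,r_*)$ and $I'(r_*)=I(r_*)$. There are two cases.

* If $r_*\le r_0$, then $I(r_*)=I'(r_*)\ge\psi(r_*)>1/2$.
* If $r_*>r_0$, then $I(r_*)\ge I(r_0)\ge\int_0^{r_0}\psi>1/2$.

Thus $A_1=0$ and $A_2>0$ at $\omega=\sqrt{2r_*}$.

For small $b$, (13) now gives $D_\rho(x)\ge\Delta(R)$ everywhere, with strict inequality wherever $\cos\omega x\ne0$. Divide the expression (12) for $\mathcal E^-$ by its value for the uniform placement. The ratio of Gaussian tails is at most 1, and tends to 0 almost everywhere as $\alpha\to0$. Dominated convergence, together with (2) and $\mathcal E^+\le e^3\mathcal E^-$, proves (b).

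**Part (c).** We show that $D[\rho]\le\Delta(1)$ for every density $0\le\rho\le1$ with $Z>0$.

Put $w(y)=\lambda g(y)/Z$, so that $\int\rho w=\lambda=\int\lambda g$. Because

$$
1-e^{-w}=w-\int_0^\infty(w-h)_+e^{-h}\,dh,
$$

it suffices to prove, for every $h>0$, that

$$
\int\rho\,(w-h)_+\ge\int(\lambda g-h)_+ . \tag{15}
$$

We may assume $h=\lambda g(a)$ with $a>0$, since otherwise the right side vanishes. The right side is then $\lambda\int_{-a}^ag-2ah$.

If $\int\rho\le2a$, the left side is at least $\lambda-2ah$, and (15) follows. Otherwise choose $a'\ge a$ with $\int_{-a'}^{a'}\rho=2a$. Since $\rho\le1$ and $g$ decreases in $|y|$,

$$
\frac{\int_{|y|\le a'}\rho g}{\int_{|y|>a'}\rho g}\ge\frac{\int_{a'-a}^{a'}g}{\int_{a'}^\infty g}\ge\frac{\int_0^ag}{\int_a^\infty g}.
$$

The last step uses that $g(y+a'-a)/g(y)$ is nonincreasing in $y$. Hence $\int_{-a'}^{a'}\rho w\ge\lambda\int_{-a}^ag$. Restricting the left side of (15) to $[-a',a']$ proves (15).

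By subsequential compactness and (11), every admissible placement satisfies $\max_id_i\le(\Delta(1)+o(1))m$. In the packed segment, $d_i=(\Delta(1)+o(1))m$ for all but $o(N)$ cells. Since $\Delta(1)>\Delta(R)$, part (c) follows from Theorem 1. ∎

## 4 Discussion

For grown networks, linear capacity requires nothing of the wiring beyond the number of distinct inputs. In the Barabási–Albert case with $N\gg m$, the error depends only on $m/P$, to the accuracy stated in the Corollary. At finite $N/m$, repeated draws lower the $d_i$, and (2) quantifies the resulting departure from scaling. Theorem 1 also contains the complete graph, as a core with no later neurons. There, for $s=0$, it sharpens the bound of [8] on the residual error to $(1\pm\eta)Q(\alpha^{-1/2})$.

For geometrical networks, the same theorem identifies the mechanism by which placement matters at small load. It acts through the number of distinct inputs. If $m/\sigma^\nu\to0$, repeats are rare, and all placements satisfying (1) perform equally to the accuracy of (2).

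When $m$ is comparable to $\sigma$, a slowly varying density is limited by its sparsest region. This confirms the trend reported in [3] for that class of placements. As a general principle the trend fails, since arbitrarily weak modulations can do better than the uniform placement. At the resonant wavelength no part of the network loses inputs, and almost every part gains some. As $\lambda/R\to0$ one has $V/T\to\sqrt\kappa-\kappa$, and this wavelength tends to $\pi\sigma/\sqrt{\log2}\approx3.77\sigma$. Associative recall under uniform noise therefore does not, by itself, require a mechanism that spaces the cells evenly.

The results have definite limits. The constant $\alpha_0$ is not computed, and the critical load is not determined. The theorems are asymptotic, so they neither cover nor dispute the data of [3] for $m=25$ and $50$. For $s=1$ the error is determined only up to a bounded factor, which suffices for the comparisons in Theorem 2.

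One comparison does extend to every load. For $s=0$, the proof of Lemma 1 gives $|E_1|=\sum_iQ(q\sqrt{d_i/P})+o(N)$ for any $\alpha>0$. The resonant and packed placements thus make fewer errors than the uniform one after the first update, whatever the load. Whether this advantage persists at long times up to the critical load remains open.
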